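\documentclass[aps,prd,twocolumn,10pt,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Discharging a BTZ Black Hole in Finite Time:\\
From Exact Backreaction to the Optimal Electro-Penrose Yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much energy the electro-Penrose process (EPP) can extract from a charged Ba\~nados-Teitelboim-Zanelli (BTZ) black hole in a given time $t_f$. The treatment is fully nonlinear. It covers every circularly symmetric, nonrotating process that obeys the null energy condition and whose captured matter has specific charge at most $a$. For a nonextremal hole of charge $Q_0$ and horizon radius $x_h$ in anti-de Sitter (AdS) units, the optimal yield falls short of the reversible reservoir by $4x_h\artanh^2(Q_0/2x_h)/(a^2t_f)+O(t_f^{-3/2})$. Exact solutions built from pressureless shells attain this value, so the entire reservoir is asymptotically available at any fixed $a$. The residual charge of quasistatic protocols is replaced by a protocol-independent third law: negative-energy capture cannot neutralize the hole in finite time. The charge stays above a multiple of $e^{-\pi T_Ht_f}$, where $T_H$ is the temperature of a neutral hole with the final mass. Exponential discharge is achieved for every $a$, at a rate approaching $\pi T_H$ for large $a$.
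\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks[1]

\section{Introduction}\label{intro}

Gravity in $2+1$ dimensions is simple enough that questions about backreaction can sometimes be answered exactly. The BTZ black hole~\cite{BTZ} and its charged extension~\cite{MTZ} have a temperature and an entropy, and the charged solution stores energy in a logarithmic Coulomb field. A reversible process can recover the whole excess of the mass over the irreducible mass~\cite{CR}. This statement does not say how long extraction takes, or how much is lost when time is limited.

The Penrose process~\cite{PF} and its electric version~\cite{DR,Zas} remove energy through the capture of negative-energy fragments. Ruffini \emph{et al.}~\cite{Ruffini} observed that repeating the process converts much of the reservoir into irreducible mass. Hu, Cai and Wang~\cite{Hu} found that the repetitive EPP leaves a Reissner-Nordstr\"om black hole with nonzero charge, and proposed this as an analog of the third law. A stringy black hole behaves similarly~\cite{Li}, whereas other finite-step recurrences can reach or cross zero charge~\cite{Feiteira,Alipour}. The closest work is that of Zou \emph{et al.}~\cite{Zou} on charged BTZ. For fixed decay radius, incident energy and captured specific charge, they derived the mass-charge path and showed that it ends at nonzero charge. They emphasized that this conclusion is tied to the protocol, rests on quasistatic updates, and gives no bound on the duration.

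Self-gravity and duration have also been studied separately. Nakao, Okawa and Maeda~\cite{Nakao} treated a collision of self-gravitating charged shells and obtained the reversible bound on the yield. Bravetti, Gruber and Lopez-Monsalvo~\cite{Bravetti} applied the thermodynamic-length bound of Salamon and Berry~\cite{SB} to Kerr spin-down, using an equilibrium metric and a relaxation time supplied as an input. Shi and Long~\cite{Shi} used the area law and charge transport to bound a preparation time in holography. The local mass-charge inequality of Gibbons and Hull~\cite{GH}, a version of which we use below, underlies Reall's third law for the formation of extremal black holes~\cite{Reall,Sharp}.

We remove both the fixed protocol and the quasistatic approximation, and keep the bound on the captured specific charge. There are two main results: the optimal yield at long times, Eq.~\eqref{eq:optimum}, and a lower bound on the residual charge at every duration, Eq.~\eqref{eq:thirdlaw}. Section~\ref{sec2} reduces the Einstein-Maxwell equations to one inequality along a light ray. Section~\ref{sec3} derives from it the limits on irreducible-mass growth and on the residual charge. Section~\ref{sec4} constructs exact repetitive processes that attain the optimal yield, and Section~\ref{sec:dis} discusses the scope of the results. The appendices treat exponential discharge and extend the third law to Reissner-Nordstr\"om black holes.

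\section{Background and field equations}\label{sec2}

We adopt the normalization of Ref.~\cite{Zou}, with $c=8G=1$, and measure lengths and times in units of the AdS radius. In terms of the areal radius $x$, the charged BTZ solution has gauge potential $A_t=Q\ln x$ and lapse function
\begin{equation}
 F(x;M,Q)=x^2-M-\frac{Q^2}{2}\ln x.\label{eq:F}
\end{equation}
Two abbreviations will be used throughout,
\begin{equation}
 \kappa(x,Q)=\frac12\,\partial_xF=x-\frac{Q^2}{4x},\qquad \lambda=-\ln x.
\end{equation}
The initial black hole has $0<M_0<1$, $0<Q_0<2$ and lapse function $F_0(x)$. Its outer horizon satisfies $Q_0/2\le x_h<1$, with equality at extremality. Its irreducible mass is $x_h^2$, and with $\lambda_h=-\ln x_h$ its reservoir is
\begin{equation}
 E_{\rm able}=M_0-x_h^2=\tfrac12\lambda_hQ_0^2.
\end{equation}
Matter is injected and collected at a receiver at $x=1$.

\subsection{Extraction processes}\label{sec:process}

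Consider a circularly symmetric, nonrotating spacetime
\begin{equation}
 ds^2=g_{AB}\,dy^Ady^B+x^2d\phi^2
\end{equation}
with radial electric field $Q/x$, where $Q$ is the enclosed charge. Set $F=g^{AB}\partial_Ax\,\partial_Bx$ and define a local mass $M$ by Eq.~\eqref{eq:F}. Let $T_{\mu\nu}$ and $J^\mu$ be the stress tensor and current of the matter, excluding the Maxwell field, and write $\Theta_{AB}=2\pi xT_{AB}$. The Einstein equations are $G_{\mu\nu}-g_{\mu\nu}=\pi(T_{\mu\nu}+T^{\rm em}_{\mu\nu})$. Substituting $G_{AB}=(g_{AB}\Box x-\nabla_A\nabla_Bx)/x$ and $T^{\rm em}_{AB}=-Q^2g_{AB}/(4\pi x^2)$ gives
\begin{equation}
 \nabla_A\nabla_Bx=\kappa\,g_{AB}+\tfrac12\left(g_{AB}\Theta^C{}_C-\Theta_{AB}\right).\label{eq:einstein}
\end{equation}
For future-directed outgoing and ingoing radial null vectors $e_+$ and $e_-$ with $e_+\cdot e_-=-1$, define
\begin{equation}
\begin{gathered}
 \alpha=\Theta(e_+,e_+),\qquad \beta=\Theta(e_-,e_-),\\
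 w=\Theta(e_+,e_-).
\end{gathered}
\end{equation}
Gauss's law reads $|e_+(Q)|=2\pi x|J\cdot e_+|$.

Time at the receiver is defined from its proper time by $dt=d\tau/\sqrt F$. This is the usual coordinate $t$ whenever the geometry there is static. A process starts at $t=0$ and ends at $t=t_f$. Let $\mathcal N$ be the outgoing light ray that reaches the receiver at $t_f$. Let $\mathcal D$ be the triangle bounded by $\mathcal N$, the receiver, and the ingoing ray that leaves the receiver at $t=0$. We impose three conditions.
\begin{enumerate}
\item[(i)] The solution is regular in $\mathcal D$ apart from finitely many thin shells, and $F>0$ at the receiver. The initial ingoing ray lies in the BTZ geometry $(M_0,Q_0)$.
\item[(ii)] The radial null energy condition $\alpha,\beta\ge0$ holds in $\mathcal D$.
\item[(iii)] The matter crossing $\mathcal N$ satisfies
\begin{equation}
 w\ge0,\qquad [e_+(Q)]^2\le2a^2\alpha w.\label{eq:chargemass}
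\end{equation}
\end{enumerate}

Condition (iii) holds for any collection of particles with $|q|\le am$, whatever their energies and angular momenta. To see this, take streams with rest-mass densities $\rho_k$ and velocities $U_k$, and put $c_k^\pm=-U_k\cdot e_\pm$. Normalization of $U_k$ gives $2c_k^+c_k^-\ge1$, so by the Cauchy-Schwarz inequality
\begin{align*}
 (J\cdot e_+)^2&\le a^2\sum_k\rho_k(c_k^+)^2\sum_k\rho_k\\
 &\le2a^2\,T(e_+,e_+)\,T(e_+,e_-).
\end{align*}
The condition also follows from the null limit of the inequality in Ref.~\cite{GH}, with the charge rescaled by $a$.

If all escaping fragments are collected by $t_f$, only captured matter crosses $\mathcal N$. The constant $a$ then plays the role of the captured specific charge $|\hat q_2|$ of Ref.~\cite{Zou}. Nothing is assumed about the incident energies, the charges of incident and escaping matter, or the number and location of the decays. Collisions, neutral radiation and tethers are allowed.

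We denote the values at the receiver at $t_f$ by $M_f$ and $Q_f$. The net extracted energy is
\begin{equation}
 E_{\rm ed}=M_0-M_f.
\end{equation}
Since the potential vanishes at the receiver, this is the collected energy minus all the energy injected.

\subsection{Evolution along the last light ray}\label{sec:ray}

By Eq.~\eqref{eq:einstein} and condition (ii), $x$ is a concave function of the affine parameter on every radial light ray. Each point of $\mathcal D$ lies on an outgoing ray that later reaches the receiver with $x$ increasing. It also lies on an ingoing ray that left the receiver with $x$ decreasing. Hence $x$ increases along all outgoing rays and decreases along all ingoing rays in $\mathcal D$, and $F>0$ there. In particular, $\mathcal N$ starts at a radius $x_i>x_h$.

We may therefore write
\begin{equation}
 ds^2=-e^{2\psi}F\,dv^2+2e^{\psi}dv\,dx+x^2d\phi^2,
\end{equation}
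with $v=t$ and $\psi=0$ at the receiver. Choose $e_-=-\partial_x$ and $e_+=e^{-\psi}\partial_v+\frac12F\partial_x$. The $xx$ component of Eq.~\eqref{eq:einstein} gives $\partial_x\psi=\beta/2\ge0$, so $\psi\le0$. On $\mathcal N$ we write $e_+=d/d\sigma$, and then
\begin{equation}
 \int_{\mathcal N}d\sigma=\int_{\mathcal N}e^\psi dv\le t_f.\label{eq:duration}
\end{equation}
Using $\nabla x=e_+-\frac12Fe_-$ and $\Theta^C{}_C=-2w$ in Eq.~\eqref{eq:einstein}, we obtain
\begin{align}
 x'&=\tfrac12F,\\
 F'&=\kappa F-\left(\alpha+\tfrac12Fw\right),\label{eq:Fprime}\\
 M'&=\alpha+\tfrac12Fw+\lambda QQ',\label{eq:Mprime}
\end{align}
where a prime denotes $d/d\sigma$. With $S=\sqrt F$, condition (iii) implies
\begin{equation}
 \alpha+\tfrac12Fw\ge\sqrt{2\alpha wF}\ge\frac{S|Q'|}{a}.\label{eq:amgm}
\end{equation}
Equation~\eqref{eq:Fprime} therefore yields the basic relations
\begin{equation}
 dx=\frac{S^2}{2}\,d\sigma,\qquad dS\le\frac{\kappa S}{2}\,d\sigma-\frac{|dQ|}{2a}.\label{eq:key}
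\end{equation}
These relations hold without approximation. For $d\sigma=0$ and decreasing $Q$, equality gives $dS/dQ=1/(2a)$, which is the continuum path of Ref.~\cite{Zou}. The term proportional to $d\sigma$ carries the information about duration.

\subsection{Thin shells}\label{sec:shells}

Across a thin shell the metric is continuous and $\nabla x$ jumps~\cite{Israel,BI}. In a null frame that is continuous across the shell, set $p=\sqrt2\,e_+(x)$ and $n=-\sqrt2\,e_-(x)$, so that $F=pn$. For a shell of rest mass $m$, integration of Eq.~\eqref{eq:einstein} shows that $\nabla x$ changes by $-m/2$ times the outward unit normal. Thus $p$ and $n$ decrease outward by amounts $\delta p,\delta n\ge0$ proportional to the null components of the shell momentum, and
\begin{equation}
 m^2=4\,\delta p\,\delta n,\qquad m\dot x=p\,\delta n-n\,\delta p.\label{eq:jump}
\end{equation}
Here $p$ and $n$ are the inner values, and the dot is a proper-time derivative. An ingoing null shell has $\delta n=0$ and an outgoing one has $\delta p=0$. At a collision, the matching conditions require the sums of $\delta p$, $\delta n$ and charge to be conserved~\cite{DtH,LMW}.

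The normal derivatives of $x$ on the two faces are
\begin{equation}
 \gamma_{\rm in,out}=\frac{F_{\rm in}-F_{\rm out}}{m}\pm\frac m4,\label{eq:gamma}
\end{equation}
and $\dot x^2=\gamma^2-F$ on either face. For a shell of charge $q$, the energy $M_{\rm out}-M_{\rm in}$ is the mean of the test-particle energies on its faces,
\begin{equation}
 E_{\rm in,out}=m\gamma_{\rm in,out}+q\lambda Q_{\rm in,out}.\label{eq:faces}
\end{equation}
We say that the shell has negative energy when both are negative.

For a shell crossing $\mathcal N$, condition (iii) means $|q|\le am$. Since $p$ and $n$ are positive on both sides,
\begin{equation*}
 \sqrt{(p-\delta p)(n-\delta n)}+\sqrt{\delta p\,\delta n}\le\sqrt{pn},
\end{equation*}
and so $S_{\rm out}\le S_{\rm in}-|q|/(2a)$. We fill in each such jump by linear interpolation of $S$ and $Q$ at fixed $x$ and $\sigma$. Equation~\eqref{eq:key} then holds along all of $\mathcal N$. Equation~\eqref{eq:duration} also remains valid, because $e^\psi\propto1/n$ can only jump upward in the outward direction.

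\section{Limits on extraction in finite time}\label{sec3}

\subsection{Growth of the irreducible mass}\label{sec:growth}

Let $Q_*$ be the smallest value of $|Q|$ on $\mathcal N$, and define
\begin{equation}
 \mathcal M(x)=x^2-\tfrac12Q_*^2\ln x.
\end{equation}
This is the mass of a hole with charge $Q_*$ and horizon radius $x$, and it increases for $x\ge x_h$. On $\mathcal N$ we have
\begin{equation}
\begin{gathered}
 d\mathcal M=\kappa(x,Q_*)S^2d\sigma,\\
 \kappa(x,Q_*)\ge\max\{\kappa(x,Q),0\}.
\end{gathered}\label{eq:dM}
\end{equation}
By Eq.~\eqref{eq:key}, $\mathcal M-S^2$ is nondecreasing. Its final value is $M_f$, and its initial value is
\begin{equation*}
 M_0+\tfrac12(Q_0^2-Q_*^2)\ln x_i\ge\mathcal M(x_h).
\end{equation*}
Since $M_f<1=\mathcal M(1)$, there is a unique $x_*\in[x_h,1)$ with
\begin{equation}
 M_f=\mathcal M(x_*).\label{eq:xstar}
\end{equation}
For a monotonic discharge, $Q_*=Q_f$ and $x_*$ is the final horizon radius.

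Set $\tilde Q=Q_0-2a\sqrt{F_0(x_*)}$. We now show that every process obeying (i)--(iii), including one that starts from an extremal hole, satisfies
\begin{equation}
 x_*-x_h\ge\frac{\mathcal L^2}{2a^2t_f},\label{eq:growth}
\end{equation}
where $\mathcal L=0$ if $\tilde Q\le Q_*$, and otherwise
\begin{equation}
\begin{aligned}
 \mathcal L&=\int_{Q_*}^{\tilde Q}\frac{dQ}{\kappa(x_*,Q)}\\
 &=2\artanh\frac{\tilde Q}{2x_*}-2\artanh\frac{Q_*}{2x_*}.
\end{aligned}\label{eq:length}
\end{equation}

The proof uses the combination
\begin{equation}
 b=S-\frac{|Q|-Q_*}{2a},
\end{equation}
which is constant on the quasistatic path of Ref.~\cite{Zou}. Equation~\eqref{eq:key} gives $db\le\frac12\kappa S\,d\sigma$. Writing $b_+=\max\{b,0\}\le S$ and using Eq.~\eqref{eq:dM}, we find
\begin{equation}
 d(\mathcal M-b_+^2)\ge\left[\kappa(x,Q_*)S-\kappa(x,Q)b_+\right]S\,d\sigma\ge0.
\end{equation}
At a point where $|Q|=Q_*$ we have $b=S>0$, so there $\mathcal M-b_+^2=\mathcal M-S^2\le M_f$. Everywhere before that point, therefore,
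\begin{equation}
 \mathcal M(x)-b_+^2\le\mathcal M(x_*).\label{eq:barrier}
\end{equation}

Assume $\tilde Q>Q_*$, which means $F_0(x_*)<D^2$ with $D=(Q_0-Q_*)/(2a)$. We claim that the initial value $b_i=S_i-D$ is negative. Otherwise $F_0(x_i)=S_i^2\ge D^2$, so $x_i>x_*$, and Eq.~\eqref{eq:barrier} gives
\begin{align*}
 (S_i-D)^2&\ge\mathcal M(x_i)-\mathcal M(x_*)\\
 &\ge F_0(x_i)-F_0(x_*)>S_i^2-D^2.
\end{align*}
This is impossible for $S_i\ge D\ge0$.

Thus $b$ starts negative and has a first zero before $|Q|$ reaches $Q_*$. Up to that zero, Eq.~\eqref{eq:barrier} confines the ray to $x\le x_*$. On this segment the variable
\begin{equation}
 y=|Q|-2aS=Q_*-2ab
\end{equation}
runs from $y_i=Q_0-2aS_i$ to $Q_*$, with $\tilde Q\le y_i<2x_*$. Discard the part of the segment before the last point at which $y=y_i$. On the remainder, $Q_*\le y\le y_i$ and $y\le|Q|$, so
\begin{equation}
 -dy\le a\kappa(x,Q)S\,d\sigma\le a\kappa(x_*,y)S\,d\sigma.
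\end{equation}
We divide by $\kappa(x_*,y)>0$ and integrate. As in thermodynamic-length arguments~\cite{SB}, the last step is the Cauchy-Schwarz inequality:
\begin{equation*}
 \mathcal L^2\le a^2\left(\int S\,d\sigma\right)^2\le a^2t_f\int2\,dx\le2a^2t_f(x_*-x_h).
\end{equation*}
This proves Eq.~\eqref{eq:growth}. In particular, $x_*=x_h$ is incompatible with $Q_*<Q_0$, so no charge can be removed reversibly in finite time.

For a nonextremal hole, define
\begin{equation}
 \mathcal L_0=2\artanh\frac{Q_0}{2x_h}.
\end{equation}
The unrecovered part of the reservoir is
\begin{equation}
 E_{\rm able}-E_{\rm ed}=x_*^2-x_h^2-\tfrac12Q_*^2\ln x_*.
\end{equation}
Suppose that it is at most $x_h\mathcal L_0^2/(a^2t_f)$. Then $x_*-x_h=O(t_f^{-1})$, and both $Q_*$ and $Q_0-\tilde Q$ are $O(t_f^{-1/2})$. Hence $\mathcal L=\mathcal L_0-O(t_f^{-1/2})$, and Eq.~\eqref{eq:growth} bounds $x_*^2-x_h^2\ge2x_h(x_*-x_h)$ from below. Whether or not the supposition holds, we conclude that
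\begin{equation}
 E_{\rm ed}\le E_{\rm able}-\frac{x_h\mathcal L_0^2}{a^2t_f}+O(t_f^{-3/2}).\label{eq:upper}
\end{equation}
The constant in the error term depends only on $M_0$, $Q_0$ and $a$.

\subsection{Residual charge and the third law}\label{sec:third}

The sign of the captured energy has not been used so far. In an EPP it is negative, and we need this only for the last charge captured. Suppose that $Q$ is not constant on $\mathcal N$, and let $\sigma_1$ be the point after which it no longer changes. We add one condition.
\begin{enumerate}
\item[(iv)] In an interval ending at $\sigma_1$, $M'\le0$ wherever $Q'\ne0$. If the last charge arrives in a thin shell, then $E_{\rm out}\le0$ for that shell.
\end{enumerate}
Equations~\eqref{eq:Mprime} and \eqref{eq:amgm} show that $M'\le0$ and $Q'\ne0$ require $S\le a\lambda|Q|$. For a shell, the same inequality follows from Eq.~\eqref{eq:faces} and $\gamma_{\rm out}\ge S_{\rm out}$. In either case, just after the last capture,
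\begin{equation}
 S(\sigma_1)\le a\lambda_h|Q_f|.\label{eq:lastcapture}
\end{equation}

A small residual charge thus forces the last capture to occur at large redshift, from which light takes a long time to return. By Eq.~\eqref{eq:key}, $x^2-S^2$ is nondecreasing, so $x^2\le S^2+M_f$ on $\mathcal N$. Using $\kappa\le x$, we have
\begin{equation}
 dS\le\tfrac12S\sqrt{S^2+M_f}\,d\sigma.
\end{equation}
Equivalently, $d\arsinh(\sqrt{M_f}/S)\ge-\frac12\sqrt{M_f}\,d\sigma$. We integrate from $\sigma_1$ to the receiver, where $S^2=1-M_f$, and use Eqs.~\eqref{eq:duration} and \eqref{eq:lastcapture}. The result is
\begin{equation}
 |Q_f|\ge\frac{\sqrt{M_f}}{a\lambda_h\sinh\left(\frac12\sqrt{M_f}\,t_f+\artanh\sqrt{M_f}\right)}.\label{eq:thirdlaw}
\end{equation}
This is the third law for the EPP: under conditions (i)--(iv), neutrality cannot be reached in finite time. At large $t_f$ the right-hand side decays as $e^{-\pi T_Ht_f}$, where $T_H=\sqrt{M_f}/(2\pi)$.

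The right-hand side decreases with $M_f$, because the hyperbolic sine above is a convex function of $\sqrt{M_f}$ that vanishes at zero. Whenever $E_{\rm ed}\ge0$, one may therefore replace $M_f$ by $M_0$ and obtain a bound in terms of the initial data.

There is no conflict with processes that reach or cross $Q=0$ in one finite step~\cite{Feiteira,Alipour,Nakao}. A shell that neutralizes the hole may have negative total energy, but its outer face has $E_{\rm out}=m\gamma_{\rm out}>0$. The last part of its charge is captured at an energy cost.

\section{Repetitive extraction with exact backreaction}\label{sec4}

We now assume $Q_0<2x_h$ and construct processes that saturate Eq.~\eqref{eq:upper}. They consist of BTZ regions joined along finitely many pressureless shells of nonnegative local energy density. They are exact solutions of the Einstein-Maxwell junction conditions.

\subsection{Shell extraction protocol}\label{sec:protocol}

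The protocol is divided into cycles. A cycle starts from a BTZ exterior with charge $Q_1$. Choose a radius $x_1$ outside the horizon and outside any previously captured matter, and write $F=s_1^2$ there. Choose also a charge $P$ with $Q_1<P<2x_h$.

The receiver launches an ingoing null shell of charge $P-Q_1$, which we call the carrier. Its energy is tuned so that
\begin{equation}
 F_{\rm in}-F_{\rm out}=\tfrac12(P^2-Q_1^2)\ln(x/x_1).
\end{equation}
This jump is positive for $x>x_1$ and vanishes at $x_1$. There the carrier turns around and continues as an outgoing null shell. This is the bounce of charged null matter described by Dray and Ori~\cite{Dray,Ori}, which is the limit of the electrostatic reflection of a light massive shell.

In step $j$, the carrier leaves $x_j$ with $F_{\rm in}=F_{\rm out}=s_j^2$ and enclosed charge $Q_j$. It gains energy from the electric field and arrives at $x_{j+1}>x_j$ with
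\begin{equation}
\begin{aligned}
 F_{\rm in}&=s_j^2+u_j,& u_j&=2\int_{x_j}^{x_{j+1}}\kappa(x,Q_j)\,dx,\\
 F_{\rm out}&=s_j^2+\bar u_j,& \bar u_j&=2\int_{x_j}^{x_{j+1}}\kappa(x,P)\,dx,
\end{aligned}\label{eq:increments}
\end{equation}
where $0<\bar u_j<u_j$. At $x_{j+1}$ it meets a neutral ingoing null shell sent from the receiver. The energy of this shell is chosen to lower the exterior value of $F$ to a prescribed $s_{j+1}^2\le s_j^2$. The carrier changes only $n$ and the neutral shell changes only $p$, so the total jumps are
\begin{equation}
 \frac{\delta n}{n}=\frac{u_j-\bar u_j}{s_j^2+u_j},\qquad
 \frac{\delta p}{p}=1-\frac{s_{j+1}^2}{s_j^2+\bar u_j}.\label{eq:totals}
\end{equation}

The collision gives all of this momentum to a new dust shell with mass $m_j$ and charge $-am_j$. The carrier takes up the compensating charge and restarts outward with zero energy, as it did after the bounce. Equation~\eqref{eq:jump} gives the exact recurrence
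\begin{equation}
\begin{aligned}
 m_j^2&=4(u_j-\bar u_j)\left(1-\frac{s_{j+1}^2}{s_j^2+\bar u_j}\right),\\
 Q_{j+1}&=Q_j-am_j.
\end{aligned}\label{eq:recurrence}
\end{equation}
The new enclosed mass is fixed by $F(x_{j+1};M_{j+1},Q_{j+1})=s_{j+1}^2$, and the exterior charge is still $P$. After the last step of the cycle, the carrier travels to the receiver and is collected.

\subsection{Capture, collection and duration}\label{sec:capture}

Our parameter choices will always satisfy
\begin{equation}
 2\bar u_j>u_j,\qquad Q_{j+1}>0.\label{eq:inward}
\end{equation}
Then $\delta p/p>\delta n/n$ in Eq.~\eqref{eq:totals}, so each dust shell is created with $\dot x<0$. Its jump $F_{\rm in}-F_{\rm out}$ is positive at creation and grows inward, because $Q_{\rm in}>Q_{\rm out}>0$. By Eq.~\eqref{eq:gamma}, $\gamma_{\rm in}$ is positive and grows inward as well. Meanwhile $F_{\rm in}$ decreases inward for $x\ge x_h$. Thus $\dot x^2=\gamma_{\rm in}^2-F_{\rm in}$ keeps increasing, and the shell falls to $x_h$.

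If an outer dust shell 2 overtakes an inner one 1, we let them merge by adding their jumps. Equation~\eqref{eq:jump} gives $m\ge m_1+m_2$ and
\begin{equation*}
 m\dot x=m_1\dot x_1+m_2\dot x_2+(\delta n_2\,\delta p_1-\delta p_2\,\delta n_1).
\end{equation*}
The bracket is negative because shell 2 moves inward relative to shell 1. The merged shell therefore still has $|q|\le am$, $\dot x<0$ and $F_{\rm in}>F_{\rm out}$, and it too is captured.

At $x=x_h$, $F$ vanishes in the initial region and is negative behind every captured shell. The region $x\le x_h$ therefore lies inside the black hole and plays no further role. After the last collection, $\mathcal N$ crosses only captured dust, so conditions (i)--(iii) hold. A new cycle may start at the radius of the last collision, since all earlier dust is by then further in.

Outside the carrier the only matter is ingoing and null, so $\psi=0$. The duration of a cycle is then $\int2\,dx/F_{\rm out}$ along the outgoing carrier. Step $j$ takes a time
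\begin{equation}
 \Delta t_j\le\frac{2(x_{j+1}-x_j)}{s_j^2}.\label{eq:steptime}
\end{equation}
Let $\kappa_P=\kappa(x_h,P)>0$. If the last collision leaves $F=s^2$, then $F_{\rm out}$ subsequently grows with slope at least $2\kappa_P$. The carrier reaches the receiver after a further time
\begin{equation}
 t_{\rm ret}\le\frac1{\kappa_P}\ln\left(1+\frac{2\kappa_P}{s^2}\right).\label{eq:return}
\end{equation}

\subsection{Optimal yield and energy accounting}\label{sec:optimal}

Take a small parameter $s$ and start at the radius where $F_0=s^2$, which is $x_h+O(s^2)$. In every step set
\begin{equation}
 s_j=s,\qquad x_{j+1}-x_j=s^3.
\end{equation}
For a cycle that starts with charge $Q_1$, choose $P$ by
\begin{equation}
 \kappa(x_h,P)=\tfrac12\kappa(x_h,Q_1)+s^{1/3}.\label{eq:choiceP}
\end{equation}
End the cycle once the charge has dropped by at least $s^{1/3}$. End the whole process once $Q\le s^{3/4}$.

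Since $|\partial_Q\kappa|<1$, the difference $\kappa(x_h,P)-\frac12\kappa(x_h,Q_j)$ stays between $s^{1/3}/2$ and $s^{1/3}$ during a cycle. As long as $x-x_h=O(s)$, Eq.~\eqref{eq:increments} then gives
\begin{equation}
\begin{gathered}
 u_j=2s^3\left[\kappa(x_h,Q_j)+O(s)\right],\\
 0<\bar u_j/u_j-\tfrac12=O(s^{1/3}).
\end{gathered}
\end{equation}
These estimates are uniform, because $\kappa(x_h,Q_j)\ge\kappa(x_h,Q_0)>0$. Equation~\eqref{eq:recurrence} becomes $m_j^2=[u_j^2-(2\bar u_j-u_j)^2]/(s^2+\bar u_j)$, so
\begin{equation}
 Q_j-Q_{j+1}=2a\kappa(x_h,Q_j)\,s^2\left[1+O(s^{2/3})\right].\label{eq:chargestep}
\end{equation}
Both parts of Eq.~\eqref{eq:inward} hold for small $s$. Dividing Eq.~\eqref{eq:chargestep} by $\kappa(x_h,Q_j)$ and summing gives the total number of steps,
\begin{equation}
 N=\frac{\mathcal L_0}{2as^2}\left[1+O(s^{2/3})\right].
\end{equation}
The total displacement is $Ns^3=O(s)$. The process thus ends within the range of radii assumed in the estimates.

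Every dust shell is created with negative energy. Indeed, Eq.~\eqref{eq:gamma} gives $\gamma=u_j/m_j\pm m_j/4=O(s)$ on both faces, while $a\lambda Q$ is at least of order $s^{3/4}$.

The steps take a total time of at most $2sN$. There are $O(s^{-1/3})$ cycles, each with a return time $O(\ln s^{-1})$. The duration is therefore at most
\begin{equation}
 \frac{\mathcal L_0}{as}\left[1+O(s^{2/3}\ln s^{-1})\right].
\end{equation}
At the last collision $x=x_h+Ns^3+O(s^2)$, $F=s^2$ and $Q_f\le s^{3/4}$. Equation~\eqref{eq:F} then gives
\begin{equation}
 M_f=x_h^2+\frac{x_h\mathcal L_0}{a}\,s+O(s^{3/2}).
\end{equation}
For large $t_f$, the choice $s=\mathcal L_0(1+t_f^{-1/2})/(at_f)$ makes the process finish within the allotted time, and its yield matches Eq.~\eqref{eq:upper}. Hence the supremum of $E_{\rm ed}$ over all processes obeying (i)--(iii) is
\begin{equation}
\begin{aligned}
 E_{\max}(t_f)={}&E_{\rm able}-\frac{4x_h}{a^2t_f}\artanh^2\frac{Q_0}{2x_h}\\
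 &+O(t_f^{-3/2}).
\end{aligned}\label{eq:optimum}
\end{equation}
Stopping the same protocol at a fixed charge $Q_f>0$ shows that Eq.~\eqref{eq:growth} is also sharp to leading order for a partial discharge.

The energy utilization efficiency (EUE) divides $E_{\rm ed}$ by the consumed part of the reservoir, so it is at least $E_{\rm ed}/E_{\rm able}$. Both ratios tend to one for every fixed $a>0$. Table~\ref{tab:compare} compares Eq.~\eqref{eq:optimum} with the two examples of Ref.~\cite{Zou}, at the same captured specific charge.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.1}
\caption{Recovered fraction $E_{\rm ed}/E_{\rm able}$ for $M_0=0.5$ and $Q_0=0.8$, where $x_h\simeq0.5616$ and $\mathcal L_0\simeq1.784$. The third column is read from the tables of Ref.~\cite{Zou}. The fourth evaluates Eq.~\eqref{eq:optimum} without its error term, and the last evaluates Eq.~\eqref{eq:rate}.}\label{tab:compare}
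\begin{tabular}{c c c c c}
\hline\hline
Case & $a$ & Fixed protocol & Optimum & $2\Gamma_a/x_h$\\
\hline
I & 2 & $0.442$ & $1-2.42/t_f$ & $0.63$\\
II & 5 & $0.012$ & $1-0.387/t_f$ & $0.83$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Approach to neutrality}\label{sec:neutrality}

The same recurrence can be tuned to minimize the residual charge. Define
\begin{equation}
 \Gamma_a=\frac{x_h}{2}\,\frac{\chi-1}{\chi+1},\qquad \chi=\sqrt{1+8a^2\lambda_h}.\label{eq:rate}
\end{equation}
Appendix~\ref{app:fast} proves that, for every $\Gamma<\Gamma_a$ and all sufficiently large $t_f$, there is a shell process obeying (i)--(iv) with
\begin{equation}
 0<Q_f\le e^{-\Gamma t_f}.\label{eq:fast}
\end{equation}
All of its dust shells are created with negative energy, and $M_f$ can be kept as close to $x_h^2$ as desired.

The exponential form of Eq.~\eqref{eq:thirdlaw} is therefore correct for every $a$, and no positive time-independent floor exists in this class. Moreover, $\Gamma_a\to x_h/2$ as $a\to\infty$. The exponent $\pi T_H$ cannot be reduced by any factor independent of $a$.

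\section{Discussion}\label{sec:dis}

Once the protocol is free, the loss in the repetitive EPP is set by the time available. The optimal loss decreases as $1/t_f$, with a coefficient fixed by the field equations and the captured specific charge. In the optimal process $|dQ/dt|\simeq a\kappa S$ and $dx/dt\simeq S^2/2$. The dissipated power is then $2\kappa\,dx/dt\simeq(dQ/dt)^2/(a^2\kappa)$, so the horizon acts as a resistance $1/(a^2\kappa)$. This gives a relation of the type used in Ref.~\cite{Bravetti}, with a length and a time scale that are derived from the dynamics and attained by exact solutions.

The third-law analogy of Refs.~\cite{Hu,Zou} becomes a statement about duration. Negative-energy capture can make the charge arbitrarily small, but the time required grows at least as $\ln(1/|Q_f|)$. This holds with full backreaction and for arbitrary incident matter. It concerns the unattainability of neutrality, not of zero temperature.

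The attaining solutions use null carriers, whose specific charge and specific energy are unbounded. If the incident specific energy is capped, as in the fixed protocol of Ref.~\cite{Zou}, our bounds still hold but need not be attained, and the charge floor found there is not contradicted. We have not determined the exact optimum at short times, the sharp yield for an extremal initial hole, or the best discharge exponent at finite $a$. For processes with $M_f$ close to $x_h^2$, that exponent lies between $\Gamma_a$ and approximately $x_h/2$. Rotation, departures from circular symmetry and the microphysics of the collisions are not treated.

\appendix

\section{Exponential discharge}\label{app:fast}

Fix constants $k$, $z$ and $X$ with
\begin{equation}
 \tfrac12<k<1,\qquad 0<z<4a^2\lambda_hk(1-k),\label{eq:kz}
\end{equation}
and $X>0$ small. Define
\begin{equation}
\begin{gathered}
 \varrho=e^{-zX},\qquad \nu=\frac{a\mu}{1-\varrho},\\
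 \mu^2=4(1-k)X\left(1-\frac{\varrho^2}{1+kX}\right).
\end{gathered}
\end{equation}
First run the protocol of Section~\ref{sec:optimal} with a fixed small $s$. This takes a fixed time and leaves a charge $Q_1\simeq s^{3/4}$. Then run one more cycle, with $\kappa(x_h,P)=kx_h$, starting where $F=s_1^2=(Q_1/\nu)^2$. For small $s$ we have $s_1>s$, so this radius is outside all captured matter.

In each step set $s_{j+1}=\varrho s_j$, and choose $x_{j+1}$ so that $m_j=\mu s_j$. This is possible because $m_j$ in Eq.~\eqref{eq:recurrence} increases continuously from zero with $x_{j+1}$. By induction, $Q_j=\nu s_j=\varrho^{j-1}Q_1$ exactly.

Below, $o(1)$ denotes terms that vanish as $s\to0$ at fixed $k$, $z$ and $X$, uniformly in $j$. While $x-x_h=o(1)$, we have $\kappa(x,Q_j)=x_h+o(1)$ and $\kappa(x,P)=kx_h+o(1)$. Comparing Eq.~\eqref{eq:recurrence} with the definition of $\mu$ gives
\begin{equation}
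\begin{gathered}
 \frac{u_j}{s_j^2}=X+o(1),\qquad \frac{\bar u_j}{s_j^2}=kX+o(1),\\
 x_{j+1}-x_j=\frac{X+o(1)}{2x_h}\,s_j^2.
\end{gathered}\label{eq:faststep}
\end{equation}
The displacements sum to $O(s_1^2)$, so the estimates hold for any number of steps and $M_f=x_h^2+o(1)$. Equation~\eqref{eq:inward} holds because $k>1/2$.

To check the sign of the energy, expand in $X$:
\begin{align*}
 \frac{F_{\rm in}-F_{\rm out}}{s_j^2}&=(1+2z)X+O(X^2)+o(1),\\
 \mu&=2X\sqrt{(1-k)(k+2z)}+O(X^2),\\
 \nu&=\frac{2a}{z}\sqrt{(1-k)(k+2z)}+O(X).
\end{align*}
On either face of the new dust shell, Eq.~\eqref{eq:gamma} then gives
\begin{equation}
 \frac{\gamma}{a\lambda Q}=\frac{z(1+2z)}{4a^2\lambda_h(1-k)(k+2z)}+O(X)+o(1).
\end{equation}
Since $k(1+2z)\le k+2z$, the first term is less than one by Eq.~\eqref{eq:kz}. Taking first $X$ and then $s$ small makes every shell have negative energy at creation. The last shell is created on the ray of the final carrier, so condition (iv) holds with $\mathcal N$ taken immediately behind that ray.

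After $N$ steps, $Q_f=Q_1e^{-zXN}$. Equations~\eqref{eq:steptime}, \eqref{eq:return} and \eqref{eq:faststep} bound the total duration by
\begin{equation}
 \frac1{x_h}\left[\frac{1+o(1)}{z}+\frac2k\right]\ln\frac1{Q_f}+C,
\end{equation}
where $C$ does not depend on $N$. As $z$ approaches its upper limit in Eq.~\eqref{eq:kz}, the quantity $1/z+2/k$ tends to
\begin{equation}
 \frac1{4a^2\lambda_h}\left(\frac{\chi^2}{k}+\frac1{1-k}\right).
\end{equation}
Its minimum is $2(\chi+1)/(\chi-1)$, reached at $k=\chi/(\chi+1)>1/2$. Choosing the largest $N$ that fits within $t_f$ proves Eq.~\eqref{eq:fast} for every $\Gamma<\Gamma_a$.

\section{Reissner-Nordstr\"om black holes}\label{app:RN}

The third law extends to the four-dimensional setting of Ref.~\cite{Hu}. Use $G=1$, spherical symmetry and a receiver at any finite radius. Define $M$ by $F=|\nabla r|^2=1-2M/r+Q^2/r^2$, and set $\Theta_{AB}=4\pi r^2T_{AB}$. The Einstein equations~\cite{Hayward} become
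\begin{equation}
\begin{gathered}
 \nabla_A\nabla_Br=\kappa\,g_{AB}+\frac1r\left(g_{AB}\Theta^C{}_C-\Theta_{AB}\right),\\
 \kappa=\frac{1-F}{2r}-\frac{Q^2}{2r^3}.
\end{gathered}
\end{equation}
Impose conditions (i)--(iv) with an initial Reissner-Nordstr\"om exterior of horizon radius $r_h$, and with the potential $Q/r$ in place of $\lambda Q$. The argument of Section~\ref{sec:ray} again gives $F>0$, $r>r_h$ and Eq.~\eqref{eq:duration}. Along $\mathcal N$,
\begin{align}
 F'&=\kappa F-\frac2r\left(\alpha+\tfrac12Fw\right),\\
 M'&=\alpha+\tfrac12Fw+\frac{QQ'}{r}.
\end{align}
Equation~\eqref{eq:amgm} is unchanged, so the last capture has $S\le a|Q_f|/r_h$. Since $\kappa\le1/(2r_h)$, afterwards $dS\le S\,d\sigma/(4r_h)$. If $S_f$ is the final value of $\sqrt F$ at the receiver, then
\begin{equation}
 |Q_f|\ge\frac{r_hS_f}{a}\,\exp\left(-\frac{t_f}{4r_h}\right).
\end{equation}
Negative-energy capture therefore cannot neutralize a Reissner-Nordstr\"om black hole in finite time, for any spherically symmetric protocol satisfying these conditions.

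\end{document}
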